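# Helmholtz impedance-to-impedance maps and wavenumber-uniform convergence of the overlapping Schwarz method on many strips

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lafontaine and Spence bounded high-frequency impedance-to-impedance maps under an idealised outgoing boundary condition. They deduced that the parallel Schwarz method converges for two subdomains with large overlap. We treat the actual problem, with impedance conditions on every face, in any dimension. For any number $N$ of strips and any fixed overlap, the method converges in $O(N)$ iterations, uniformly for large wavenumber, if the strip spacing exceeds one quarter of the height. The constant $1/4$ is optimal. In the outgoing model we compute the exact limits of the norms of the maps, which corrects a lower bound of Lafontaine and Spence, and we prove their convergence conjecture.

## 1. Introduction

### 1.1 Setting

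Let $\Sigma=\prod_{i=1}^{\nu}(0,h_i)$, where $\nu\ge1$, and let $h=\max h_i$. For functions of $(x,y)\in\mathbb R\times\Sigma$ put $B_\pm u=u\pm(ik)^{-1}\partial_xu$. Unless marked otherwise, norms are $L^2$ norms or the corresponding operator norms.

**The canonical maps.** For $0<d<L<\infty$ and $f\in L^2(\Sigma)$, let $u\in H^1((0,L)\times\Sigma)$ solve
$$(\Delta+k^2)u=0,\quad B_+u(0,\cdot)=f,\quad B_-u(L,\cdot)=0,\quad \partial_nu=iku\ \text{ on }(0,L)\times\partial\Sigma .$$
Set $I^\pm(d,L)f=B_\pm u(d,\cdot)$. Up to sign, these are the canonical maps of [G+] and [LS, §2.7].

**The outgoing maps.** For $c\ne0$ in the closed first quadrant let $R=(1-c)/(1+c)$. The solution of $w''+k^2c^2w=0$ with $B_+w(0)=1$ and $B_-w(L)=0$ is
$$w(x;c)=\frac{e^{ikcx}-Re^{ikc(2L-x)}}{(1+c)(1-R^2e^{2ikcL})}.$$
Its traces $m^\pm=B_\pm w(d)$ are
$$m^+=\frac{e^{ikcd}-R^2e^{ikc(2L-d)}}{1-R^2e^{2ikcL}},\qquad m^-=R\,\frac{e^{ikcd}-e^{ikc(2L-d)}}{1-R^2e^{2ikcL}}.\tag{1}$$

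Now let $\nu=1$, $D_k=(ik)^{-1}\partial_y$ and $c(\xi)=\sqrt{1-\xi^2}$. Let $P$ be multiplication by $1_{(0,h)}$. For $f=Pf$, the function $u=w(x;c(D_k))f$ solves the problem on the infinite strip $(0,L)\times\mathbb R$. Its traces define
$$J^\pm(d,L)=P\,m^\pm(c(D_k))\,P .$$
Here we allow $L=\infty$, by deleting the terms that contain $L$.

The maps of [LS] are defined from an arbitrary fixed "admissible" solution operator. We check in §5 that ours is admissible. Thus, up to sign, $J^\pm(d,\infty)$ is their Model 1 map $\mathcal I_1^\pm$, and $J^\pm(d,L)$ with $L<\infty$ is their Model 2 map $\mathcal I_2^\pm$.

**The Schwarz method.** Cover a box by $N\ge2$ strips $\Omega_j=(x_j^-,x_j^+)\times\Sigma$ of lengths $L_j$, each meeting only its neighbours. Let $0<\delta\le\ell$ be lower bounds for the overlaps and the spacings:
$$\delta_j:=x_j^+-x_{j+1}^-\ge\delta,\qquad x_{j+1}^\pm-x_j^\pm\ge\ell .$$

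Consider the Helmholtz problem on the box with an impedance boundary condition. Each step of the parallel Schwarz method solves it on every $\Omega_j$, taking the impedance data at $x=x_j^\pm$ from the previous iterate on $\Omega_{j\pm1}$. This is the method of [G+], specialised to strips as in [LS, §2.6].

From the first iterate on, the local errors $e_j$ are determined by $v_j^+=B_+e_j(x_j^-,\cdot)$ and $v_j^-=B_-e_j(x_j^+,\cdot)$, where $v_1^+=v_N^-=0$. One step acts on $v\in L^2(\Sigma)^{2N-2}$ by
$$\begin{aligned}(Tv)_{j+1}^+&=I^+(L_j-\delta_j,L_j)\,v_j^++I^-(\delta_j,L_j)\,v_j^-,\\ (Tv)_{j-1}^-&=I^+(L_j-\delta_{j-1},L_j)\,v_j^-+I^-(\delta_{j-1},L_j)\,v_j^+ .\end{aligned}\tag{2}$$
The error norm used in [G+] and [LS] equals $k\|v\|$.

The operator $T_{\rm out}$ of the outgoing model [LS, §2.8] is obtained from (2) by replacing $I^\pm$ with $J^\pm$, and $L_1,L_N$ with $\infty$.

### 1.2 Previous results

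Put
$$R_X=\frac{1-\cos\theta_X}{1+\cos\theta_X}=\frac{h^2}{(X+\sqrt{X^2+h^2})^2},\qquad \theta_X=\arctan\frac hX .$$

Lafontaine and Spence [LS, Theorem 1.1] proved that $\limsup_k\|J^-(d,\infty)\|=R_d$ and $\limsup_k\|J^+(d,\infty)\|=1$. This makes a power of $T_{\rm out}$ a contraction when $N=2$ and the overlap is large. For finite $L$ they stated only lower bounds on the full norms. Their Conjecture 1 (§2.9) proposes that a power of $T_{\rm out}$ is also a contraction, for large $k$, when $N>2$.

For the canonical maps, Gong, Gander, Graham, Lafontaine and Spence [G+, §2.2] proved an $O(k^2)$ bound. They proved convergence under smallness assumptions on the maps, and checked these assumptions numerically. The Maxwell analogue [CGSY] is also conditional.

There are several related results.

- Gander and Zhang [GZ] study convergence factors mode by mode, by semi-analytical Fourier methods.
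- Bootland, Dolean, Kyriakis and Pestana [BDKP] analyse many strips in the presence of absorption.
- The non-overlapping method converges, with no rate given [BD].
- A high-frequency theory exists when perfectly matched layers replace the impedance conditions [Ga+].

I know of no earlier unconditional, $k$-uniform convergence theorem for $T$, even for $N=2$.

### 1.3 New results

In Theorems 1 and 2, and in §§2–4, $C$ depends only on $\nu$.

**Theorem 1 (canonical maps).** Let $kh\ge4$.

(a) For all $0<d<L$, we have $\|I^\pm(d,L)\|\le C(1+h/d)^{4\nu+1}$.

(b) Let $I$ be a product of any number of maps $I^\pm(d_j,L_j)$ with $d_j\ge h$. Let $p$ be the number of minus signs and $X=\sum d_j$. Then, with $0^0=1$,
$$\|I\|\le C\Big(\frac{3ph}{X}\Big)^p,\qquad \liminf_{k\to\infty}\|I\|\ge\Big(\frac{ph}{27X}\Big)^p .$$

In particular, for $d\ge h$ and large $k$, the norm of $I^-(d,L)$ has exact order $h/d$.

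**Theorem 2 (the Schwarz method).** Put
$$H=h\Big(1+\frac4{(kh)^2}\Big),\qquad \Theta=\frac{4\ell}{H\,(1+12/(k\ell)^2)},\qquad q=\max\Big\{e^{-\delta/\ell},\frac3{2+\Theta}\Big\}.$$

(a) Suppose $k\min(h,\ell)\ge4$ and $\Theta>1$. Then $q<1$, and for all $N\ge2$ and $n\ge0$,
$$\|T^{n+1}\|\le C(1+h/\delta)^{4\nu}\,q^{\lfloor n/(N-1)\rfloor}.$$
If also $k\delta>2$, then $q$ may be replaced by its minimum with $\frac{H}{4\ell}+\frac{H}{8e(\delta-2/k)}$.

(b) For every fixed decomposition, $\liminf_{k\to\infty}\|T^{N-2}\|\ge1$.

(c) Suppose all overlaps equal $\delta$ and all spacings equal $\ell$, with $\delta<\ell<h/4$ and $\delta/\ell$ irrational. For every sufficiently large $N$ there is $k_0$ such that $T$ has an eigenvalue of modulus greater than one for all $k\ge k_0$.

Since $\Theta\to4\ell/h$, part (a) applies for all large $k$ whenever $\ell>h/4$. For example, it applies if $\ell\ge h/2$ and $kh\ge10$. It gives error reduction by a factor $\varepsilon\le1/2$ in $O(N\log(1/\varepsilon))$ iterations, uniformly in $k$. This is the behaviour observed numerically in [G+]. Part (b) shows that the factor $N$ is necessary, and part (c) shows that $1/4$ cannot be lowered.

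For the next theorem, let $S_x$ be translation to the right by $x$ on $L^2(0,X)$, truncated to that interval. Thus $S_x=0$ for $x\ge X$. Put
$$M_X^+=(S_d-R_X^2S_{2L-d})(1-R_X^2S_{2L})^{-1},\qquad M_X^-=R_X(S_d-S_{2L-d})(1-R_X^2S_{2L})^{-1}.$$

**Theorem 3 (exact limits).** For $0<d<L\le\infty$,
$$\lim_{k\to\infty}\|J^\pm(d,L)\|=\Lambda^\pm:=\sup_{X>0}\|M_X^\pm\|.$$
Moreover,
$$R_d\le\Lambda^-\le\max\Big\{R_d,\frac{h^2}{2(2L-d)^2}\Big\},\qquad 1\le\Lambda^+\le\frac{1+R_{2L-d}^2}{1-R_{2L-d}^2}.$$
If $L\ge\max(2d,h)$, then $\Lambda^-=R_d$.

The case $L=\infty$ recovers [LS, Theorem 1.1].

**Theorem 4 (Conjecture 1 of [LS]).** For every strip decomposition in two dimensions there is $B$ such that
$$\limsup_{k\to\infty}\|T_{\rm out}^n\|\le\big(B\,n^{-2/(N-1)}\big)^n\qquad(n\ge1).$$
Hence for every $\varepsilon>0$ there are $k_0$ and $C_\varepsilon$ such that $\|T_{\rm out}^n\|\le C_\varepsilon\varepsilon^n$ for all $n$ and all $k\ge k_0$.

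### 1.4 A correction, and the scope of the results

Theorem 1.2 of [LS] asserts that $\limsup_k\|J^-(d,L)\|\ge1$ for finite $L$. This is false. For $h=d=1$ and $L=2$, Theorem 3 gives the limit $3-2\sqrt2$. Taking powers shows that [LS, Theorem 1.3(1)] fails too.

The error is in the proof of their Proposition 6.3. There the boundary condition at $x=L$ is applied to $B_+u$, although it holds only for $u$. Reflection multiplies the amplitude of $B_+u$ by $R^2$ in modulus, rather than by $R$. The first reflected ray therefore contributes $R$ to $m^-$, rather than $1$, as (1) shows.

All results here concern constant coefficients and the undiscretised method. Theorem 2 does not decide the case $\ell=h/4$, or the case $\ell<h/4$ with $\delta/\ell$ rational.

## 2. Transverse modes

We separate variables, as in [GZ]. The transverse operator is not self-adjoint, so bounds on individual modes do not directly give operator bounds.

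Consider
$$-\phi''=\mu^2\phi\ \text{ on }(-h_i/2,h_i/2),\qquad \partial_n\phi=ik\phi\ \text{ at both ends}.$$
For each fixed $k$, the eigenfunctions form a Riesz basis of $L^2$ [R1, Proposition 3.2]. That statement gives no uniformity in $k$; see [R2]. We use only its consequence that the eigenfunctions span a dense subspace.

Multiplying by $\bar\phi$ and integrating gives $\operatorname{Re}\mu^2>0>\operatorname{Im}\mu^2$. So we may write
$$\mu=k\xi,\qquad \xi=s-it,\qquad 0<t<s .$$
Each eigenspace is one-dimensional, so by parity $\phi=e^{i\mu y}\pm e^{-i\mu y}$. The boundary condition reads
$$e^{i\mu h_i}=\mp\frac{k+\mu}{k-\mu},\qquad\text{so that}\qquad W:=\frac{|1+\xi|}{|1-\xi|}=e^{kh_it}.\tag{3}$$

A *mode* is a product $\Phi=\prod\phi_i$ of such eigenfunctions, translated to $\Sigma$. To each mode we attach
$$\zeta=\sum_i\xi_i^2,\qquad c=\sqrt{1-\zeta}=a+ib,\qquad \alpha=kb,\qquad R=\frac{1-c}{1+c}.$$
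Then $a,b>0$ and $0<|R|<1$. For each $i$,
$$s_it_i\le ab,\qquad 0<s_i^2-t_i^2\le1-a^2+b^2.\tag{4}$$
The function $w(x;c)\Phi(y)$ solves the boundary value problem with data $\Phi$. By uniqueness, $I^\pm\Phi=m^\pm(c)\Phi$.

The first lemma compares reflection at an interface with absorption at the side walls. It is the source of the constant $1/4$.

**Lemma 1.** Every mode satisfies
$$|R|^{-1}-|R|\ge\frac{8}{\alpha H}\,e^{-2\alpha/k}.$$

*Proof.* Fix $i$ and drop the index on $\xi,s,t$. By (3),
$$kht\ge2\tanh\frac{kh_it}2=2\,\frac{|1+\xi|-|1-\xi|}{|1+\xi|+|1-\xi|}=\frac{4s}{1+|\xi^2|+|1-\xi^2|}.$$
By (4), both $\operatorname{Re}\xi^2$ and $a^2$ are at most $1+b^2$. The last denominator is therefore at most
$$2\max(1,\operatorname{Re}\xi^2)+2|\operatorname{Im}\xi^2|\le2\big(1+b^2+2b\sqrt{1+b^2}\big)\le2\big(b+\sqrt{1+b^2}\big)^2\le2e^{2b}.$$
So $2e^{-2b}/(kh)\le t/s<1$. Since $2\tau/(1+\tau^2)$ increases on $(0,1)$,
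$$\frac{2st}{|\xi|^2}\ge\frac{4e^{-2b}}{kH}.$$
Multiply by $|\xi|^2$ and sum over $i$ to obtain $2ab\ge4e^{-2b}|\zeta|/(kH)$. Finally,
$$|R|^{-1}-|R|=\frac{|1+c|^2-|1-c|^2}{|1-c^2|}=\frac{4a}{|\zeta|}.\qquad\square$$

The next lemma shows that a mode which grows strongly towards the walls decays quickly in $x$.

**Lemma 2.** For every mode and every $i$, we have $W_i\le9(1+\alpha h)^2$.

*Proof.* Drop the index and suppose $W\ge9$. Put $\epsilon=2/(W-1)\le1/4$. From $W|1-\xi|\le2+|1-\xi|$ we get $|1-\xi|\le\epsilon$. Hence $t\le\epsilon$ and $s\ge1-\epsilon\ge3/4$, and (4) gives $a^2-b^2\le2\epsilon$.

If $b^2\ge\epsilon$, then $t^2\le\epsilon b^2$. Otherwise $a^2\le3\epsilon$, and $st\le ab$ gives $t^2\le\frac{16}3\epsilon b^2$. In both cases
$$4\le(\log W)^2\le(kht)^2\le\tfrac{16}3\epsilon(\alpha h)^2 .$$
Thus $W-1\le\frac83(\alpha h)^2$. $\square$

We also need an inequality in the manner of Duffin and Eachus [DE]. Write $\hat f(\mu)=\int fe^{-i\mu y}dy$. For $f$ supported in $[-l/2,l/2]$, Taylor expansion of $e^{-i\eta y}$ and Cauchy–Schwarz give
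$$|\hat f(\tau+\eta)|^2\le e^{2l|\eta|}\sum_{j\ge0}l^{-2j}\,|\widehat{y^jf}(\tau)|^2\qquad(\tau\in\mathbb R,\ \eta\in\mathbb C).\tag{5}$$
Note that $\sum_jl^{-2j}\|y^jf\|^2\le\frac43\|f\|^2$.

**Lemma 3.** Let $F$ act on finite combinations of modes by $F(\Phi v)=\Phi\,F_\Phi v$, where $v\in\mathbb C^M$ and the $F_\Phi$ are matrices. Then
$$\sup_\Phi\|F_\Phi\|\le\|F\|\le C\sup_\Phi\,(1+\alpha h)^{4\nu}\|F_\Phi\|,$$
with $C$ independent of $M$ and $k$.

*Proof.* The lower bound is clear. For the upper bound, first work on one interval, of length $l=h_i$. On the open fourth quadrant define
$$\Psi(\mu)=l\mu+i\operatorname{Log}\frac{k+\mu}{k-\mu},\qquad\text{so that}\qquad \Psi'(\mu)=l+\frac{2ik}{k^2-\mu^2}.$$
Here $\operatorname{Re}\Psi'>l$. The quadrant is convex, so $\Psi$ is injective.

By (3), the eigenvalues can therefore be labelled by distinct integers $n$ with $\Psi(\mu_n)=\pi n$. Then $l|\mu_n-\pi n/l|\le\pi+\log W_n$. Inequality (5) and Parseval's identity on $(-l,l)$ give
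$$\sum_nW_n^{-2}\Big|\int f\phi_n\Big|^2\le Cl\,\|f\|^2 .$$

Integration by parts gives $\int\phi_n\phi_{n'}=0$ for $n\ne n'$. Using (3),
$$\int\phi_n^2=\frac{2\sin\mu_nl}{\mu_n}\pm2l=\pm2\Psi'(\mu_n),$$
which has modulus at least $2l$.

Now take tensor products and put $W_\Phi=\prod W_i$. The map
$$Af=\Big(|\Sigma|^{-1/2}W_\Phi^{-1}\int f\Phi\Big)_\Phi$$
has norm at most $C$ from $L^2$ to $\ell^2$. Also $|\int\Phi^2|\ge|\Sigma|$. On finite combinations of modes,
$$F=A^{\mathsf T}\operatorname{diag}\Big(\frac{|\Sigma|\,W_\Phi^2}{\int\Phi^2}\,F_\Phi\Big)A,$$
where $A^{\mathsf T}$ is the transpose. Lemma 2 completes the proof. $\square$

By interior regularity, $I^\pm$ is continuous from $L^2(\Sigma)$ to $L^2_{\rm loc}(\Sigma)$. Bounds proved on the dense span of the modes therefore hold on all of $L^2(\Sigma)$.

For the lower bounds we need modes travelling at a prescribed angle.

**Lemma 4.** Fix $\theta\in(0,\pi/2)$ and put
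$$\vartheta=\frac{\pi\tan\theta}h,\qquad \alpha_\theta=\frac{\tan\theta}h\log\frac{1+\sin\theta}{1-\sin\theta}=\frac{2\tan\theta}h\operatorname{arsinh}(\tan\theta).$$
There are real numbers $\omega_k=k\cos\theta+O(1)$ such that, for each fixed integer $j$ and all large $k$, some mode has
$$kc=\omega_k-j\vartheta+i\alpha_\theta+o(1).$$
There is also a mode with $kc=k+o(1)$.

*Proof.* In a direction with $h_i=h$, take $n=\lfloor kh\sin\theta/\pi\rfloor+j$ and put
$$\mu^0=\frac{\pi n}h-\frac ih\log\frac{1+\sin\theta}{1-\sin\theta}.$$
On the disc $|\mu-\mu^0|\le1$, the map $\mu\mapsto h^{-1}\big(\pi n-i\operatorname{Log}\frac{k+\mu}{k-\mu}\big)$ equals $\mu^0+O(1/k)$ and has derivative $O(1/k)$. Its fixed point $\mu=\mu^0+O(1/k)$ solves (3).

The same argument with $n=1$ gives a solution $\pi/h_i+O(1/k)$ in each direction. Use these solutions in the remaining directions. Then
$$kc=\sqrt{k^2-\mu^2+O(1)}=k\cos\theta-(\mu-k\sin\theta)\tan\theta+O(1/k),$$
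which proves the first claim. Taking $n=1$ in every direction proves the second. $\square$

## 3. Proof of Theorem 1

If $kh\ge4$, every mode satisfies
$$|R|\le\min(1,\alpha h/2).\tag{6}$$
Indeed, for $\alpha h\le2$ we have $2\alpha/k\le1$ and $H\le5h/4$, so Lemma 1 gives $|R|\le\frac{5e}{32}\alpha h$.

We will also use the elementary bound
$$(1+\alpha h)^{4\nu}e^{-\alpha d}\le C(1+h/d)^{4\nu}.\tag{7}$$

**Part (a).** By (1), $|m^\pm|\le2e^{-\alpha d}/(1-|R|^2e^{-2\alpha d})$. The denominator is at least $3/4$ if $\alpha h\le1$, and at least $1-e^{-2d/h}$ otherwise. So $|m^\pm|\le C(1+h/d)e^{-\alpha d}$. Apply Lemma 3 and (7).

**Part (b), upper bound.** Consider one factor and put $z=\alpha d\ge\alpha h$. By (6), $1+|R|^2\le e^{z/2}$, and
$$|R|^2e^{-2z}\le\tfrac14z^2e^{-2z}\le\min(\tfrac12,\tfrac z{12}).$$
Thus $(1-|R|^2e^{-2z})^{-1}\le e^{z/6}$, and (1) gives
$$|m^+|\le e^{-\alpha d/3},\qquad |m^-|\le\alpha h\,e^{-\alpha d/3}.$$
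Since $X\ge h$, Lemma 3 and (7) yield
$$\|I\|\le C\sup_{\alpha>0}(\alpha h)^pe^{-\alpha X/6}=C\Big(\frac{6ph}{eX}\Big)^p\le C\Big(\frac{3ph}{X}\Big)^p.$$

**Part (b), lower bound.** Let $I_{k,j}$ be the eigenvalue of $I$ on the $j$th mode of Lemma 4. By (1),
$$\log|I_{k,j}|=\log\big(\tan^{2p}(\theta/2)\,e^{-\alpha_\theta X}\big)+\sum_r\pm\log|1-z_{r,k}e^{-ij\varphi_r}|+o(1).$$
The sum is finite, and $|z_{r,k}|<1$ is independent of $k$. Each $\varphi_r$ equals $2\vartheta L$ or $2\vartheta(L-d)$ for one of the factors.

Outside a countable set of $\theta$, every $\varphi_r/2\pi$ is irrational. Expanding the logarithms in power series then shows that the average of the sum over $0\le j<J$ tends to zero as $J\to\infty$, uniformly in $k$. Let $k\to\infty$ and then $J\to\infty$ to obtain
$$\liminf_k\|I\|\ge\tan^{2p}(\theta/2)\,e^{-\alpha_\theta X}.$$
By continuity this holds for all $\theta$.

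If $p=0$, let $\theta\to0$. Otherwise choose $\tan^2\theta=ph/(2X)\le1/2$. Then $\alpha_\theta X\le p$, and $\tan^2(\theta/2)=\tan^2\theta/(1+\sec\theta)^2\ge ph/(9.9X)$. Since $9.9e<27$, the result follows. $\square$

## 4. Proof of Theorem 2

On a mode $\Phi$, the operator $T$ acts by a matrix $T_\Phi=T'+T''$. Here $T'$ contains the entries $m^+$ and $T''$ the entries $m^-$. Each of these two matrices has at most one nonzero entry in any row or column. As in [G+], we use the fact that pure transmission is nilpotent:
$$(T')^{N-1}=0 .$$

For a strip of length $L$ and one of its overlaps $\delta'$, put $G=e^{ikc(L-\delta')}$ and $\varrho=Re^{ikc\delta'}$. By (1), the corresponding entries are
$$m^+=\frac{G(1-\varrho^2)}{1-G^2\varrho^2},\qquad m^-=\frac{\varrho(1-G^2)}{1-G^2\varrho^2}.\tag{8}$$
Let $g=e^{-\alpha\ell}$ and $\rho=|R|e^{-\alpha\delta}$. Then $|G|\le g$ and $|\varrho|\le\rho$, so
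$$\|T'\|\le\mathsf t:=\frac{g(1+\rho^2)}{1-g^2\rho^2},\qquad\|T''\|\le\mathsf r:=\frac{\rho(1+g^2)}{1-g^2\rho^2},\qquad \mathsf t+\mathsf r=\frac{g+\rho}{1-g\rho}.\tag{9}$$

### Part (a)

Put $z=\alpha\ell$, $\rho_*=\frac{1-g}{1+g}=\tanh\frac z2$ and $q_\Phi=\rho/\rho_*$.

*Step 1: $q_\Phi\le q$.* Comparing power series gives $\sinh z/z\ge\cosh(z/\sqrt3)$. For $0\le\eta<1$, two applications of the weighted AM–GM inequality give
$$\cosh\tau\ge\frac{e^{\eta\tau}}{(1+\eta)^{(1+\eta)/2}(1-\eta)^{(1-\eta)/2}}\ge\frac{e^{\eta\tau}}{1+\eta^2}.$$
Take $\tau=z/\sqrt3$ and $\eta=2\sqrt3/(k\ell)<1$, so that $\eta\tau=2\alpha/k$. Lemma 1 then yields
$$\tfrac12\big(|R|^{-1}-|R|\big)\ge\frac{4\ell}{H}\,\frac{e^{-2\alpha/k}}z\ge\frac\Theta{\sinh z}.$$
Since $\Theta>1$, it follows that
$$|R|^{-1}\ge\frac{\Theta+\sqrt{\Theta^2+\sinh^2z}}{\sinh z}\ge\frac{\Theta+\cosh z}{\sinh z}.$$
Therefore
$$q_\Phi\le e^{-z\delta/\ell}\,\frac{1+\cosh z}{\Theta+\cosh z}.$$
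This is at most $e^{-\delta/\ell}$ for $z\ge1$, and at most $3/(2+\Theta)$ for $z\le1$.

If $k\delta>2$, Lemma 1 and $\coth(z/2)\le1+2/z$ also give
$$q_\Phi\le\frac H8\Big(\alpha+\frac2\ell\Big)e^{-\alpha(\delta-2/k)}\le\frac H{8e(\delta-2/k)}+\frac H{4\ell}.$$

*Step 2: powers of $T_\Phi$.* Since $\rho\le\rho_*$,
$$\mathsf t+\frac{\mathsf r}{q_\Phi}\le\frac{g(1+\rho_*^2)+\rho_*(1+g^2)}{1-g^2\rho_*^2}=\frac{g+\rho_*}{1-g\rho_*}=1 .$$
In particular $\|T_\Phi\|\le1$. Every nonzero word in the expansion of $(T'+T'')^{N-1}$ contains a factor $T''$. Hence
$$\|T_\Phi^{N-1}\|\le q_\Phi\,(\mathsf t+\mathsf r/q_\Phi)^{N-1}\le q_\Phi .$$
Also $g\rho\le g\rho_*\le1/2$, so (9) gives $\|T_\Phi\|\le4e^{-\alpha\delta}$. Combining these bounds,
$$\|T_\Phi^{n+1}\|\le4e^{-\alpha\delta}\,q_\Phi^{\lfloor n/(N-1)\rfloor}.$$
Lemma 3, (7) and Step 1 now prove (a).

### Part (b)

Take the mode with $kc=k+o(1)$ from Lemma 4. Then $T''\to0$, and the nonzero entries of $T'$ have modulus tending to one. So $\|T_\Phi^{N-2}\|\to1$.

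### Part (c)

Define $\mathsf t$ and $\mathsf r$ by (9), now with $g=e^{-\alpha_\theta\ell}$ and $\rho=\tan^2(\theta/2)e^{-\alpha_\theta\delta}$. As $\theta\to0$,
$$\mathsf t+\mathsf r=1+\Big(\frac12-\frac{2\ell}h\Big)\theta^2+O(\theta^4).$$
Fix $\theta$ such that $\mathsf t+\mathsf r>1$ and the numbers $2\pi,\ \ell\vartheta,\ \delta\vartheta$ are linearly independent over $\mathbb Q$. This is possible because $\ell<h/4$ and $\delta/\ell$ is irrational.

At $(G,\varrho)=(ig,i\rho)$, the matrix with entries (8) equals $i\mathsf T$, where $\mathsf T$ has entries $\mathsf t$ and $\mathsf r$. We find a large eigenvalue of $\mathsf T$ directly; compare the limiting spectrum in [BDKP].

For large $N$, the intermediate value theorem gives $\varphi\in(\frac\pi{2N},\frac\pi N)$ with $\mathsf t\sin\varphi=\mathsf r\sin N\varphi$. Then
$$\mathsf t\sin(j-1)\varphi+\mathsf r\sin(N-j)\varphi=\lambda_N\sin j\varphi,\qquad \lambda_N=\mathsf t\cos\varphi-\mathsf r\cos N\varphi .$$
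So $v_j^+=\sin(j-1)\varphi$, $v_j^-=\sin(N-j)\varphi$ is an eigenvector of $\mathsf T$ with eigenvalue $\lambda_N$. As $N\to\infty$ we have $N\varphi\to\pi$, so $\lambda_N\to\mathsf t+\mathsf r$. Fix any $N$ large enough that $\lambda_N>1$.

By continuity, the matrix with entries (8) has spectral radius greater than one for $(G,\varrho)$ in a neighbourhood of $(ig,i\rho)$. By Kronecker's theorem, for every $\epsilon>0$ there is $J$ such that the points $j(\ell\vartheta,\delta\vartheta)$, $0\le j\le J$, are $\epsilon$-dense modulo $2\pi$. Lemma 4 therefore provides, for every large $k$, a mode whose pair $(G,\varrho)$ lies in that neighbourhood. $\square$

## 5. The outgoing model

From now on $\nu=1$ and $k\ge4$, and constants may depend on the geometry. We regard $c,R,m^\pm$ as functions of $\xi$, and also write them for the corresponding functions of $D_k$.

Let $Z=\{\xi=s-it:\ st\ge0,\ |t|\le1\}$, a union of two half-strips. The function $c=a+ib$ is continuous on $Z$ and holomorphic in its interior, with $a,b\ge0$. The relations $ab=st$ and $a^2-b^2=1-s^2+t^2$ imply $a^2\le1+t^2\le2$. For finite $L$ it follows that
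$$|1-R^2e^{2ikcL}|\ge\max\Big\{\frac{4a}{|1+c|^2},\,1-e^{-2bL}\Big\}\ge C^{-1}\min(1,|c|).$$
The singularities of $w$ and $m^\pm$ at $c=0$ are removable. So for fixed $k$ these functions are bounded and continuous on $Z$. Since $|1-Re^{2ikc(L-x)}|\le Ck\min(1,|c|)$, we also have
$$|w(x;c)|\le Ck\,e^{-kbx}/|1+c|\quad\text{on }Z.\tag{10}$$
This bound is immediate for $L=\infty$.

**Lemma 5.** Let $\Gamma_k\subset Z$ be the curve $k\xi=\tau-i\max(-1,\min(1,\tau))$, $\tau\in\mathbb R$.

(i) Let $F$ be bounded and continuous on $Z$ and holomorphic in its interior. If $P'$ is the indicator of a bounded interval, then $\|P'F(D_k)P'\|\le C\sup_{\Gamma_k}|F|$, where $C$ depends only on the interval.

(ii) For finite $L$, we have $|Re^{ikcL}|\le\kappa:=\max(1/4,e^{-L/6})<1$ on $\Gamma_k$.

*Proof.* (i) Let $f_1,f_2$ be smooth and compactly supported in the interval. Cauchy's theorem, applied in each half-strip, gives
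$$\langle F(D_k)f_1,f_2\rangle=\frac1{2\pi}\int_{k\Gamma_k}F(\mu/k)\,\hat f_1(\mu)\,\overline{\hat f_2(\bar\mu)}\,d\mu .$$
Now use Cauchy–Schwarz, (5) with $|\eta|\le1$, and Plancherel's theorem.

(ii) If $|\xi|\le1/2$, then $|R|=|\xi|^2/|1+c|^2\le1/4$. Otherwise $|t|=1/k$ and $|s|\ge1/4$, so $kb=|s|/a\ge1/6$. $\square$

### Admissibility

We check [LS, Definitions 1.4 and 7.1] for $u=w(x;c(D_k))f$, with $f$ bounded in $L^2(0,h)$.

*Bounds.* By (10) and the analogous bound for $\partial_xw$, the solution lies in $H^1$ of every bounded rectangle. Lemma 5 gives $\|P'u(x,\cdot)\|\le C\|f\|$ uniformly in $x$ and $k$. This bounds $u$ in $L^2$ on an enlarged rectangle, together with its Dirichlet traces on the impedance boundaries. The boundary conditions then bound the traces of $k^{-1}\partial_xu$ there.

*Outgoing condition.* For $x>0$ and $y>h$, write
$$u=\frac k{2\pi}\int_{\mathbb R}w(x;c(\xi))\,\hat f(k\xi)\,e^{iky\xi}\,d\xi .$$
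Deform the negative half-line to the path $-\infty+i\to i\to0$. On this path $|\hat f(k\xi)e^{iky\xi}|\le Ce^{-k(y-h)\operatorname{Im}\xi}$. By (10), the horizontal piece contributes an exponentially small term.

The rest is a superposition of functions $e^{iky\xi}$ with $\operatorname{Re}\xi\ge0$. Integration by parts in $y$ shows that it has no semiclassical wavefront set at negative $y$-frequency. By interior propagation of singularities the same holds at $y=h$. The region $y\le0$ is symmetric. For $L=\infty$, integration by parts in $x$ also excludes negative $x$-frequencies, because $\operatorname{Re}c\ge0$. So the solution operator is admissible.

### Reduction to non-glancing frequencies

Expanding the denominator in (1) gives
$$m^\pm=\mathfrak m(R,kc),\qquad \mathfrak m(R,\omega)=\sum_j\varepsilon_jR^{n_j}e^{i\omega x_j}.\tag{11}$$
Here $\varepsilon_j=\pm1$, $x_j\in\{d,2L-d\}+2L\mathbb N_0$, and each exponent $n_j$ occurs at most twice. For $L=\infty$ there is a single term.

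Put $\xi_X=\sin\theta_X$, so that $R(\xi_X)=R_X$. For $\xi_X<|\xi|<1$ we have $|\xi|/c(\xi)>h/X$.

**Lemma 6.** Let $\psi\in C_c^\infty((-1,1);[0,1])$ be even and equal to one near $[-\xi_d,\xi_d]$. Then $\|J^\pm-P\psi m^\pm P\|\to0$ as $k\to\infty$.

*Proof.* For finite $L$, the remainder after $r$ terms of the geometric series is $(Re^{ikcL})^{2r}m^\pm$. By Lemma 5, its compression by $P$ has norm at most $C\kappa^{2r}$. Its product with $\psi$ tends to zero in supremum norm as $r\to\infty$. Both statements are uniform in $k$. So it suffices to show that $\|P(1-\psi)R^ne^{ikcx}P\|\to0$ for fixed $n$ and $x\ge d$.

Consider the convolution kernel at $|y|\le h$. Substituting $\xi=\sin\theta$, the contribution of $\xi>0$ is
$$\frac k{2\pi}\int(1-\psi(\sin\theta))\tan^{2n}(\theta/2)\cos\theta\;e^{ik(y\sin\theta+x\cos\theta)}\,d\theta ,$$
taken along $0\to\pi/2\to\pi/2-i\infty$.

The derivative of the phase is $y\cos\theta-x\sin\theta$. It is bounded away from zero on the real part of the support. At $\theta=\pi/2-i\tau$ its modulus is at least $x\cosh\tau$, and the exponential has modulus $e^{-kx\sinh\tau}$.

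Integrate by parts twice. The amplitude extends holomorphically near $\pi/2$, so the boundary terms at that corner cancel. The contribution is therefore $O(1/k)$, uniformly for $|y|\le h$. The part $\xi<0$ is symmetric. $\square$

## 6. Proof of Theorem 3

Fix the sign, and write $J,m,M_X,\Lambda$.

**Lower bound.** Since $M_X=0$ for $X\le d$, fix $X>d$. For each $\epsilon>0$, the set of $\omega$ with $|e^{i\omega d}-1|+|e^{i\omega L}-1|<\epsilon$ is relatively dense in $\mathbb R$, by almost periodicity. So we can choose $\xi_k\to\xi_X$ with $e^{ikc(\xi_k)x_j}\to1$ for every $j$.

Conjugation by $e^{ik\xi_ky}$ commutes with $P$. It turns $\psi m$ into the Fourier multiplier $\mu\mapsto(\psi m)(\xi_k+\mu/k)$. These multipliers converge boundedly and pointwise to
$$\sum_j\varepsilon_jR_X^{n_j}e^{-i\mu x_jh/X}.$$
The conjugated operators $P\psi mP$ therefore converge strongly. After rescaling $(0,h)$ to $(0,X)$, the limit is $M_X$. By Lemma 6, $\liminf_k\|J\|\ge\|M_X\|$.

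**Upper bound.** We use Sarason's theorem [S]: for $F\in H^\infty(\mathbb C_+)$, the compression of multiplication by $F$ to $H^2\ominus e^{iX\omega}H^2$ has norm
$$\min_{G\in H^\infty}\|F+e^{iX\omega}G\|_\infty .$$
The Fourier transform identifies this space with $L^2(0,X)$, and the compression of $\mathfrak m(R_X,\cdot)$ with $M_X$.

Fix $\epsilon>0$. Write $\psi=\psi_0+\dots+\psi_r$, with smooth, even, nonnegative terms. Choose $\psi_0$ supported close to $0$. For $i\ge1$, choose $\psi_i$ supported where $|\xi|$ lies in a short interval just to the right of some $\xi_{X_i}$. Take these supports so small that, for all real $\omega$,
$$|\mathfrak m(R(\xi),\omega)-\mathfrak m(R_i,\omega)|\le\epsilon\quad\text{on }\operatorname{supp}\psi_i .$$
Here $R_i=R_{X_i}$ for $i\ge1$, and $R_0=0$. Note that $|\mathfrak m(0,\omega)|\le\Lambda$: this modulus is $0$ for the minus sign, and $1\le\Lambda^+$ for the plus sign.

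For $i\ge1$, Sarason's theorem gives $G_i$ with $\|\mathfrak m(R_i,\cdot)+e^{iX_i\omega}G_i\|_\infty\le\Lambda$. Convolve with a sufficiently concentrated Fejér kernel. Since $\mathfrak m(R_i,\cdot)$ is uniformly continuous, we obtain a bounded function $E_i$ such that
$$\|\mathfrak m(R_i,\cdot)+E_i\|_\infty\le\Lambda+\epsilon,\qquad E_i(\omega)=\langle\beta_i,e^{ix\omega}\rangle_x ,$$
where $\beta_i$ is a distribution with compact support in $[X_i,\infty)$.

The convolution kernel of $\psi_iE_i(kc)$ is $\beta_i$ applied to the function
$$x\mapsto\frac k{2\pi}\int\psi_i(\xi)\,e^{ik(y\xi+xc(\xi))}\,d\xi .$$
For $|y|\le h$ and $x$ near $\operatorname{supp}\beta_i$, the derivative $y-x\xi/c$ of the phase does not vanish on $\operatorname{supp}\psi_i$. The function and all its $x$-derivatives are thus $O(k^{-\infty})$. Hence $\|P\psi_iE_i(kc)P\|\to0$.

Up to $o(1)$ in norm, $J$ is therefore the compression of the multiplier $\psi m+\sum_{i\ge1}\psi_iE_i(kc)$. This multiplier has modulus at most $\Lambda+2\epsilon$. So $\limsup_k\|J\|\le\Lambda$.

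**The explicit bounds.** For $d<X\le2L-d$ we have $M_X^+=S_d$ and $M_X^-=R_XS_d$, and $\|S_d\|=1$. For all $X$,
$$\|M_X^+\|\le\frac{1+R_X^2}{1-R_X^2},\qquad\|M_X^-\|\le\frac{2R_X}{1-R_X^2}=\frac{\sin\theta_X\tan\theta_X}2\le\frac{h^2}{2X^2}.$$
Since $R_X$ decreases in $X$, the stated inequalities follow. If $L\ge\max(2d,h)$, then
$$\big(d+\sqrt{d^2+h^2}\big)^2\le4d^2+2h^2\le3L^2\le2(2L-d)^2,$$
so $\Lambda^-=R_d$. $\square$

## 7. Proof of Theorem 4

We follow the idea proposed in [LS, §2.9]: oblique rays leave the domain, while nearly horizontal rays are reflected weakly. The extra difficulty is that the sharp cutoff $P$ does not commute asymptotically, in norm, with frequency cutoffs. The commutators represent diffraction at the ends of an interface. Lemma 7 shows that two diffractions separated by a propagation are negligible.

Let $\mathcal B$ be the Banach algebra of bounded $k$-dependent families of operators on $L^2(\mathbb R;\mathbb C^{2N-2})$, modulo families that tend to zero in norm. Its norm is $\|A\|_*=\limsup_k\|A_k\|$. Let $U(x)=e^{ikxc(D_k)}$, which is a contraction for $x\ge0$.

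Let $\mathcal A\subset\mathcal B$ be the closed unital subalgebra generated by:

- the cutoff $P$;
- the operators $U(x)$ with $x>0$;
- the multipliers $\chi(D_k)$ with matrix-valued $\chi\in C_c^\infty(\mathbb R)$.

Let $\mathcal K$ be the closed two-sided ideal of $\mathcal A$ generated by the commutators $[P,\chi(D_k)]$ with $\chi$ scalar. Scalar multipliers are then central in $\mathcal A/\mathcal K$.

**Lemma 7.** For $x>0$, we have $\mathcal K\,U(x)\,\mathcal K=0$.

*Proof.* For $z\in\{0,h\}$ let $V_z\phi(y)=k^{1/2}\phi(k(y-z))$. Then
$$[P,\chi(D_k)]=V_0KV_0^*-V_hKV_h^*,\qquad K=[1_{(0,\infty)},\chi(D_1)].$$
The operator $K$ is independent of $k$. It is Hilbert–Schmidt, since $\int|y||\check\chi(y)|^2dy<\infty$. It therefore suffices to prove that $V_{z'}^*YV_z\to0$ weakly whenever $Y$ is a word in the generators containing some $U(x)$.

We claim that each generator maps a family $U(x)V_z\phi$, with $x\ge0$ and $\phi\in L^2$, to a family $U(x')V_z\phi'+o(1)$ with $x'\ge x$. This is exact for the multipliers and for $U(x'')$, and in the latter case $x'=x+x''$. For $P$ and $x=0$, take $\phi'$ to be the restriction of $\phi$ to the appropriate half-line.

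For $P$ and $x>0$, take $x'=x$ and $\phi'=1_E(D_1)\phi$, where
$$E=\{\xi\in(-1,1):\ 0<z+x\xi/c(\xi)<h\}.$$
This is a version of Dollard's scattering into cones [D]. To prove it, we may assume by density and linearity that $\hat\phi$ is smooth and compactly supported in one component of $\mathbb R\setminus(\partial E\cup\{\pm1\})$. We have
$$U(x)V_z\phi(y)=\frac{k^{1/2}}{2\pi}\int e^{ik((y-z)\xi+xc(\xi))}\,\hat\phi(\xi)\,d\xi .\tag{12}$$
There are three cases.

- If the support lies in $|\xi|>1$, the norm of (12) tends to zero.
- If it lies in $(-1,1)\setminus\overline E$, the phase is nonstationary for $y\in[0,h]$. So $PU(x)V_z\phi\to0$.
- If it lies in $E$, the derivative of the phase has modulus at least $C^{-1}(1+|y|)$ for $y\notin(0,h)$. So $(1-P)U(x)V_z\phi\to0$.

This proves the claim. It follows that $YV_z\phi=U(x)V_z\phi'+o(1)$ for some $x>0$ and some $\phi'$.

It remains to show that $V_{z'}^*U(x)V_z\to0$ weakly for $x>0$. By density, take $\hat\phi\in C_c^\infty(\mathbb R\setminus\{\pm1\})$. Since $|c''|\ge1$ on $(-1,1)$, van der Corput's lemma shows that (12) is bounded uniformly in $y$ and $k$. Its pairing with $V_{z'}\phi''$, for $\phi''\in L^1\cap L^2$, is then $O(k^{-1/2})$. $\square$

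**Step 1: reduction.** Write $\mathcal T$ for the class of $T_{\rm out}$ in $\mathcal B$. Every distance $d$ in (2) is at least $\delta$, so one cutoff $\psi$ serves for all entries in Lemma 6. With (11), this gives
$$\mathcal T=PFP,\qquad F=\sum_jF_j(D_k)\,U(x_j),$$
where $x_j\ge\delta$, the $F_j\in C_c^\infty(-1,1)$ are matrix-valued, and $\sum\|F_j\|_\infty<\infty$. So $\mathcal T\in\mathcal A$, and Lemma 7 gives
$$\mathcal K\,\mathcal T^j\,\mathcal K=0\qquad(j\ge1).\tag{13}$$

**Step 2: $\mathcal T^n$ is small modulo $\mathcal K$.** Fix $n$ and put $\lambda=h/(n\delta)$. Choose $\chi_0,\chi_\pm\in C_c^\infty(\mathbb R;[0,1])$, supported in $|\xi|<2\lambda$ and $\pm\xi>\lambda$ respectively, such that
$$\chi_0^n+\chi_+^n+\chi_-^n=1\quad\text{on }[-1,1].$$
Put $\mathcal T_\bullet=P\chi_\bullet FP$. Since the cutoffs are central modulo $\mathcal K$,
$$\mathcal T^n\equiv\mathcal T_0^n+\mathcal T_+^n+\mathcal T_-^n\pmod{\mathcal K}.$$

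On the support of $\chi_+F_j$ we have $x_j\xi/c>\delta\lambda=h/n$. By nonstationary phase, the kernel of $\chi_+F_jU(x_j)$ is $O(k^{-\infty})$ for $-h\le y-y'\le h/n$. With $Q_z=1_{(z,h)}$ and $0\le z\le h-h/n$, this gives
$$\mathcal T_+Q_z=Q_{z+h/n}\,\mathcal T_+Q_z\quad\text{in }\mathcal B .$$
Since $Q_0=P$ and $Q_h=0$, we get $\mathcal T_+^n=0$. In the same way $\mathcal T_-^n=0$.

Split $\mathcal T_0$ into its transmission and reflection parts, as in §4. The transmission part is bounded independently of $n$, and its $(N-1)$th power vanishes. The reflection part has norm at most $C/n^2$, because $|\psi m^-|\le CR\le C\xi^2$ on $\operatorname{supp}\psi$. Hence $\|\mathcal T_0\|_*\le C$ and $\|\mathcal T_0^{N-1}\|_*\le C/n^2$.

Set $A_n=\mathcal T_0^n$ and $\sigma=2/(N-1)$. We have shown that
$$\mathcal T^n-A_n\in\mathcal K,\qquad\|A_n\|_*\le C_1^n\,n^{-\sigma n},\tag{14}$$
with $C_1$ independent of $n$.

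**Step 3: removing $\mathcal K$.** By (13) and (14), $(\mathcal T^n-A_n)\mathcal T^j(\mathcal T^n-A_n)=0$ for $j=1,2$. With $\tau_n=\|\mathcal T^n\|_*$, this gives
$$\tau_{2n+j}\le2\|A_n\|_*\,\tau_{n+j}+\|A_n\|_*^2\,\tau_j .$$

Put $u_n=n^{\sigma n}\tau_n$. For $r=2n+j\le4n$ we have $r^{\sigma r}\le16^{4n}n^{\sigma r}$. Hence
$$u_{2n+j}\le16^{4n}\big(2C_1^n\,u_{n+j}+C_1^{2n}n^4\tau_j\big)\le B^n\max(1,u_{n+j})$$
for a constant $B\ge1$. Enlarge $B$ so that $u_1\le B$ and $u_2\le B^2$. Induction gives $u_r\le B^r$ for all $r$, which is the claimed bound.

For the last assertion, choose $n$ with $\tau_n<\varepsilon^n$. For all large $k$ we have $\|T_{\rm out}^n\|\le\varepsilon^n$ and $\|T_{\rm out}\|\le\tau_1+1$. Submultiplicativity completes the proof. $\square$

## References

Statement numbers for [LS], [G+] and [R1] refer to the arXiv versions.

[BD] J.-D. Benamou, B. Després, *A domain decomposition method for the Helmholtz equation and related optimal control problems*, J. Comput. Phys. 136 (1997).

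[BDKP] N. Bootland, V. Dolean, A. Kyriakis, J. Pestana, *Analysis of parallel Schwarz algorithms for time-harmonic problems using block Toeplitz matrices*, Electron. Trans. Numer. Anal. 55 (2022), 112–141.

[CGSY] L. Cen, S. Gong, E. A. Spence, Y. Yu, *Convergence of parallel overlapping domain decomposition methods with impedance boundary conditions for time-harmonic Maxwell equations in heterogeneous media*, arXiv:2606.04982.

[D] J. D. Dollard, *Scattering into cones I: Potential scattering*, Comm. Math. Phys. 12 (1969).

[DE] R. J. Duffin, J. J. Eachus, *Some notes on an expansion theorem of Paley and Wiener*, Bull. Amer. Math. Soc. 48 (1942).

[Ga+] J. Galkowski, S. Gong, I. G. Graham, D. Lafontaine, E. A. Spence, *Convergence of overlapping domain decomposition methods with PML transmission conditions applied to nontrapping Helmholtz problems*, arXiv:2404.02156.

[GZ] M. J. Gander, H. Zhang, *Schwarz methods by domain truncation*, Acta Numer. 31 (2022); arXiv:2207.09791.

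[G+] S. Gong, M. J. Gander, I. G. Graham, D. Lafontaine, E. A. Spence, *Convergence of parallel overlapping domain decomposition methods for the Helmholtz equation*, Numer. Math. 152 (2022), 259–306; arXiv:2106.05218.

[LS] D. Lafontaine, E. A. Spence, *Sharp bounds on Helmholtz impedance-to-impedance maps and application to overlapping domain decomposition*, Pure Appl. Anal. 5 (2023), 927–972; arXiv:2211.14659.

[R1] J. Royer, *Exponential decay for the Schrödinger equation on a dissipative waveguide*, Ann. Henri Poincaré 16 (2015); arXiv:1403.0424.

[R2] J. Royer, *Local energy decay and diffusive phenomenon in a dissipative wave guide*, arXiv:1601.05299.

[S] D. Sarason, *Generalized interpolation in $H^\infty$*, Trans. Amer. Math. Soc. 127 (1967), 179–203.
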